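\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
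\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of the well-posedness of the fractional Zener wave equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fractional Zener solid, stress and strain are related by a differential equation of order $\alpha\in(0,1)$ in time. Oparnica and S\"uli proved that the associated wave equation is well-posed for bounded measurable density and Lam\'e coefficients, finite-energy initial data, and an arbitrary symmetric square-integrable initial stress. We give a short proof of their theorem. Each elastic mode solves a scalar Volterra equation, and a single scalar estimate shows that the series of modes converges uniformly in the energy norm. No weak limits are taken. Under the same hypotheses, the proof also shows that displacement, velocity and stress are strongly continuous in time in their energy spaces, and it replaces the exponential factor in the energy inequality by a linear one.
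\end{abstract}

\section{Statement of the problem}

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain and let $T>0$. The displacement $\bu$ and the stress $\bsig$ of a fractional Zener solid filling $\Omega$ obey
\begin{equation}\label{model}
\varrho\ddot\bu=\Div\bsig+\bff,\qquad
(1+\tau^\alpha D_t^\alpha)\bsig=(1+D_t^\alpha)\bSig(\bu)\qquad\mbox{in $(0,T]\times\Omega$},
\end{equation}
where
\[
\bSig(\bu):=2\mu\beps(\bu)+\lambda\tr(\beps(\bu))\bI,\qquad \beps(\bu):=\tfrac12(\nabla\bu+(\nabla\bu)^{\rm T}),
\]
and $D_t^\alpha$ is the Caputo derivative. The initial and boundary conditions are
\begin{equation}\label{ibc}
\bu(0)=\bg,\qquad \dot\bu(0)=\bh,\qquad \bsig(0)=\bS,\qquad \bu=\mathbf{0}\quad\mbox{on $(0,T]\times\partial\Omega$}.
\end{equation}
We assume throughout that $\alpha\in(0,1)$ and $\tau\in(0,1]$, that
\begin{equation}\label{coeff}
\varrho,\mu,\lambda\in\LL^\infty(\Omega),\qquad \varrho\ge\varrho_0>0,\quad \mu\ge\mu_0>0,\quad \lambda\ge0\quad\mbox{a.e. in $\Omega$},
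\end{equation}
with constants $\varrho_0$ and $\mu_0$, and that
\begin{equation}\label{data}
\bg\in[\HH^1_0(\Omega)]^3,\quad \bh\in[\LL^2(\Omega)]^3,\quad \bS=\bS^{\rm T}\in[\LL^2(\Omega)]^{3\times3},\quad \bff\in\LL^2(0,T;[\LL^2(\Omega)]^3).
\end{equation}

The constitutive law goes back to Caputo and Mainardi \cite{CM}. For models in which the initial stress is determined by the initial strain, well-posedness was proved by Larsson and Saedpanah \cite{LS} using semigroups, and by Saedpanah \cite{Sae} using Galerkin's method. Brown, Du, Eruslu and Sayas \cite{BDES} studied fractional Zener solids starting from rest by estimates in the Laplace domain. Oparnica and S\"uli \cite[Theorem 4.1]{OS} proved well-posedness under \eqref{coeff} and \eqref{data}, with no relation between $\bS$ and $\bg$. Later treatments of related models include the Galerkin analysis of Kaltenbacher et al.\ \cite{KKNRW} and the history-space semigroup of Grebnev and Stefanov \cite{GS}.

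The proof in \cite{OS} bounds the Galerkin approximations in the basis of elastic modes and extracts a weakly convergent subsequence. Separate arguments then recover continuity in time, the energy inequality, each of the initial conditions, and uniqueness. Our aim is to prove the whole theorem without this passage through weak limits. The modes do not interact, so we estimate them one at a time. Each is bounded by its own share of the data, and these shares are summable by Parseval's identity. The series of modes therefore converges uniformly in the energy norm, which gives continuity, the initial conditions and the energy inequality together. The initial stress, which produces a source term with values only in $[\HH^{-1}(\Omega)]^3$, is absorbed by a shift of the unknown. Existence and uniqueness for each mode both come from inverting the same scalar Volterra operator.

The ingredients are classical. The weak formulation, the basis, and the idea of testing with the velocity and exploiting the monotonicity of the memory kernel are taken from \cite{OS}. Lemma \ref{le:pos} is a scalar form of the inequality used there, which rests on an identity found in Zacher's work \cite{Z}. Eigenfunction expansions are a standard tool for equations with memory; see, for example, \cite{Pan,SY} and the recent papers \cite{LZ,ZL}. Our contribution is the arrangement of the proof around the estimate \eqref{modeest}. We use no result of \cite{OS}, and all three lemmas below are proved in full.

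\section{The model as an evolution equation with memory}

We write $(K\ast v)(t):=\int_0^tK(t-s)v(s)\dd s$ and set
\[
\theta:=\tau^\alpha\in(0,1],\qquad e(t):=E_\alpha(-t^\alpha),\qquad k:=-\dot e,\qquad \bkap_0:=\theta\bS-\bSig(\bg),
\]
where $E_\alpha(x):=\sum_{n\ge0}x^n/\Gamma(\alpha n+1)$ is the Mittag-Leffler function. By Pollard's theorem \cite{Pol}, the function $x\mapsto E_\alpha(-x)$ is completely monotone on $[0,\infty)$, that is, $E_\alpha^{(n)}(-x)\ge0$ for all $n\ge0$ and $x\ge0$. Hence $e\ge0$, and $k(t)=\alpha t^{\alpha-1}E_\alpha'(-t^\alpha)$ is a product of two smooth, nonnegative, nonincreasing functions on $(0,\infty)$. Thus, for $t>0$,
\begin{equation}\label{kernel}
0\le k(t)\le\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \dot k(t)\le0,\qquad \int_0^tk\dd s=1-e(t)\le1.
\end{equation}

We recall how the problem is formulated in \cite{OS}; this formal computation serves only to explain the definitions. The Laplace transform of the constitutive law, in the variable $\zeta$, is
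\[
(1+\theta\zeta^\alpha)\tilde\bsig=(1+\zeta^\alpha)\bSig(\tilde\bu)+\zeta^{\alpha-1}\bkap_0,
\]
while $\tilde e=\zeta^{\alpha-1}/(1+\zeta^\alpha)$ and $\tilde k=1/(1+\zeta^\alpha)$. Division by $1+\theta\zeta^\alpha$ and inversion give
\begin{equation}\label{stress}
\theta\bsig(t)=\bSig(\bu(t))-(1-\theta)(k_\tau\ast\bSig(\bu))(t)+e(t/\tau)\bkap_0,\qquad k_\tau(t):=\tau^{-1}k(t/\tau).
\end{equation}
As in \cite{OS}, this formula \emph{defines} the stress associated with $\bu$. Division by $1+\zeta^\alpha$ gives instead $\theta\bsig+(1-\theta)k\ast\bsig=\bSig(\bu)+e\bkap_0$. Taking the divergence and using the equation of motion leads to the fractional Zener wave equation
\begin{equation}\label{wave}
\theta\varrho\ddot\bu+(1-\theta)\,\partial_t(k\ast\varrho\dot\bu)=\Div\bSig(\bu)+\bb,
\end{equation}
where
\begin{equation}\label{source}
\bb:=(1-\theta)k\varrho\bh+e\Div\bkap_0+\theta\bff+(1-\theta)k\ast\bff.
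\end{equation}

We shall use the following standard properties of convolution with $K\in\LL^1(0,T)$, for scalar or Hilbert-space-valued $v$. First, $\|K\ast v\|_{\LL^p(0,t)}\le\|K\|_{\LL^1(0,t)}\|v\|_{\LL^p(0,t)}$. Next, if $v$ is continuous on $[0,T]$, then $K\ast v$ is continuous and vanishes at $0$. Finally, if $v\in\WW^{1,1}(0,T)$, then $K\ast v\in\WW^{1,1}(0,T)$ and
\begin{equation}\label{diff}
(K\ast v)'=v(0)K+K\ast\dot v.
\end{equation}
The next fact is also standard (cf.\ \cite[Chapter 2]{GLS}); the proof uses Bielecki's weighted norm.

\begin{lemma}\label{le:volt}
For every $K\in\LL^1(0,T)$, the map $q\mapsto\theta q+K\ast q$ is a bijection of $\LL^1(0,T)$.
\end{lemma}

\noindent\textit{Proof.}
In the equivalent norm $\int_0^T|q(t)|\exp(-\gamma t)\dd t$, the operator $q\mapsto K\ast q$ has norm at most $\int_0^T|K(t)|\exp(-\gamma t)\dd t$. This is less than $\theta$ for large $\gamma$, so the Neumann series gives the inverse. \quad$\Box$

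\section{Energy estimate for a single mode}

All functions in this section are real-valued. We first show that the memory term dissipates energy.

\begin{lemma}\label{le:pos}
For every $v\in\WW^{1,1}(0,T)$ and $t\in[0,T]$,
\[
2\int_0^t v\,(k\ast v)'\dd s\ge\int_0^t k\,v^2\dd s.
\]
\end{lemma}

\noindent\textit{Proof.}
Let $\delta>0$ and $K:=k(\cdot+\delta)\in\CC^1([0,T])$. Since $\dot K\le0$ and $2v(s)v(r)\le v(s)^2+v(r)^2$, we have $2v\,(\dot K\ast v)\ge(K-K(0))v^2+\dot K\ast v^2$. Therefore
\[
2v\,(K\ast v)'=2K(0)v^2+2v\,(\dot K\ast v)\ge Kv^2+K(0)v^2+\dot K\ast v^2=Kv^2+(K\ast v^2)'.
\]
Integrating over $(0,t)$ and discarding $(K\ast v^2)(t)\ge0$ proves the assertion with $K$ in place of $k$. As $\delta\to0$ we have $K\to k$ in $\LL^1(0,T)$, and so $(K\ast v)'\to(k\ast v)'$ in $\LL^1(0,T)$ by \eqref{diff}. Since $v$ is bounded, the inequality passes to the limit. \quad$\Box$

\medskip

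The next lemma solves the equation for one mode of frequency $\omega$. The number $z$ will represent the term $\Div\bkap_0$ in \eqref{source}.

\begin{lemma}\label{le:mode}
Let $\omega>0$, $g,h,z\in\mathbb{R}$ and $F\in\LL^1(0,T)$. There is a function $y\in\WW^{2,1}(0,T)$ such that
\begin{equation}\label{mode}
\theta\ddot y+(1-\theta)(k\ast\dot y)'+\omega^2(y-ez)=F,\qquad y(0)=g,\quad\dot y(0)=h.
\end{equation}
Its energy $E(t):=\theta\dot y(t)^2+\omega^2y(t)^2+(1-\theta)\int_0^tk\dot y^2\dd s$ satisfies
\begin{equation}\label{modeest}
\sqrt{E(t)}\le\sqrt{\theta h^2+\omega^2g^2}+2\omega|z|+\theta^{-1/2}\int_0^t|F|\dd s\qquad\mbox{for all $t\in[0,T]$}.
\end{equation}
\end{lemma}

\noindent\textit{Proof.}
Write $y(t)=g+th+\int_0^t(t-s)q(s)\dd s$ with $q\in\LL^1(0,T)$. By \eqref{diff}, problem \eqref{mode} becomes
\begin{equation}\label{Komega}
\theta q+K_\omega\ast q=F-(1-\theta)hk-\omega^2(g+th-ez),\qquad K_\omega(t):=(1-\theta)k(t)+\omega^2t,
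\end{equation}
which has a solution by Lemma \ref{le:volt}.

For the estimate, put $w:=y-ez$, so that $\dot w=\dot y+kz$. Multiplying \eqref{mode} by $2\dot y$ gives
\[
(\theta\dot y^2+\omega^2w^2)'+2(1-\theta)\,\dot y\,(k\ast\dot y)'=2F\dot y+2\omega^2kzw.
\]
Let $N(t)^2$, with $N\ge0$, be the expression $E(t)$ with $\omega^2w^2$ in place of $\omega^2y^2$. Then $|\dot y|\le\theta^{-1/2}N$ and $\omega|w|\le N$. Integration and Lemma \ref{le:pos}, with $v=\dot y$, yield
\[
N(t)^2\le R(t):=N(0)^2+2\int_0^t\phi N\dd s,\qquad \phi:=\theta^{-1/2}|F|+\omega|z|k.
\]
We conclude by a standard argument (cf.\ \cite[Lemme A.5]{Bre}). For $\delta>0$ we have $(\sqrt{R+\delta})'=\phi N/\sqrt{R+\delta}\le\phi$. Integrating this and letting $\delta\to0$, we obtain
\[
N(t)\le N(0)+\theta^{-1/2}\int_0^t|F|\dd s+(1-e(t))\,\omega|z|.
\]
By the triangle inequality in $\mathbb{R}^3$, $\sqrt{E(t)}\le N(t)+e(t)\,\omega|z|$ and $N(0)\le\sqrt{\theta h^2+\omega^2g^2}+\omega|z|$. Combining the last three inequalities gives \eqref{modeest}. \quad$\Box$

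\section{Existence and uniqueness of weak solutions}

For a weight $m\ge0$ we write $\|\bv\|_m^2:=\int_\Omega m|\bv|^2\dd\bx$, and likewise for scalar and matrix fields. Let $\cH:=[\LL^2(\Omega)]^3$ and $\cV:=[\HH^1_0(\Omega)]^3$, with the respective inner products
\[
(\bv,\bw)_\varrho:=\int_\Omega\varrho\,\bv\cdot\bw\dd\bx,\qquad a(\bv,\bw):=\int_\Omega\bSig(\bv):\beps(\bw)\dd\bx.
\]
Thus $a(\bv,\bv)=2\|\beps(\bv)\|_\mu^2+\|\tr(\beps(\bv))\|_\lambda^2$. By \eqref{coeff} and Korn's inequality, the induced norms are equivalent to the usual ones. We denote by $\langle\cdot,\cdot\rangle$ the pairing of $[\HH^{-1}(\Omega)]^3$ with $\cV$, and by $\CC_w$ the bounded, weakly continuous functions. The following is Definition 4.1 of \cite{OS} in our notation.

\begin{definition}[Weak solution]\label{def}
A weak solution of \eqref{ibc}, \eqref{wave} is a function $\bu\in\CC_w([0,T];\cV)$, with $\dot\bu\in\CC_w([0,T];\cH)$ and $k^{1/2}\dot\bu\in\LL^2(0,T;\cH)$, such that
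\begin{equation}\label{weak}
\begin{aligned}
&\int_0^T\big[\theta(\bu,\ddot\bv)_\varrho-(1-\theta)(k\ast\dot\bu,\dot\bv)_\varrho+a(\bu,\bv)\big]\dd s\\
&\qquad\qquad=-\theta(\bg,\dot\bv(0))_\varrho+\theta(\bh,\bv(0))_\varrho+\int_0^T\langle\bb,\bv\rangle\dd s
\end{aligned}
\end{equation}
for all $\bv\in\WW^{2,1}(0,T;\cH)\cap\LL^1(0,T;\cV)$ with $\bv(T)=\dot\bv(T)=\mathbf{0}$.
\end{definition}

The operator $G:\cV\to\cV$ defined by $a(G\bw,\bv)=(\bw,\bv)_\varrho$ is self-adjoint and positive definite, and it is compact by Rellich's theorem. By the spectral theorem, $\cV$ has an orthogonal basis $(\bphi_j)_{j\ge1}$ with $G\bphi_j=\omega_j^{-2}\bphi_j$ and $\omega_j>0$; that is, $a(\bphi_j,\bv)=\omega_j^2(\bphi_j,\bv)_\varrho$ for all $\bv\in\cV$. Normalized in $\cH$, the $\bphi_j$ form an orthonormal basis of $\cH$, because $\cV$ is dense in $\cH$. Writing $v_j:=(\bv,\bphi_j)_\varrho$, we have Parseval's identities
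\begin{equation}\label{pars}
(\bv,\bw)_\varrho=\sum_jv_jw_j\quad(\bv,\bw\in\cH),\qquad a(\bv,\bw)=\sum_j\omega_j^2v_jw_j\quad(\bv,\bw\in\cV).
\end{equation}

The size of the data is measured, exactly as in \cite{OS}, by the nondecreasing function
\begin{align*}
A(t):={}&\frac{\theta^2+(1-\theta)^2}{2\theta}\|\bh\|_\varrho^2+\frac32\|\beps(\bg)\|_\mu^2+\frac12\|\tr(\beps(\bg))\|_\lambda^2\\
&+\frac32\|\bkap_0\|_{1/\mu}^2+\frac{\theta^2+(1-\theta)^2}{\theta}\int_0^t\|\bff\|_{1/\varrho}^2\dd s.
\end{align*}
The theorem below contains every assertion of \cite[Theorem 4.1]{OS}.

\begin{theorem}\label{th}
Let $\alpha\in(0,1)$ and $\tau\in(0,1]$, and assume \eqref{coeff} and \eqref{data}. Then \eqref{ibc}, \eqref{wave} has exactly one weak solution $\bu$, and the following hold.
\begin{itemize}
\item[\rm(a)] $\bu\in\CC([0,T];\cV)\cap\CC^1([0,T];\cH)$, with $\bu(0)=\bg$ and $\dot\bu(0)=\bh$. In particular, $\bu\in\CC([0,T];[\HH^s_0(\Omega)]^3)$ for all $s\in(\frac12,1)$.
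\item[\rm(b)] For all $t\in[0,T]$,
\begin{equation}\label{energy}
\cE(t):=\theta\|\dot\bu(t)\|_\varrho^2+a(\bu(t),\bu(t))+(1-\theta)\int_0^tk\|\dot\bu\|_\varrho^2\dd s\le2(3+t)A(t).
\end{equation}
In particular, whenever $0\le t'\le t\le T$,
\begin{equation}\label{energyOS}
\begin{aligned}
&\frac\theta2\|\dot\bu(t')\|_\varrho^2+\frac12\|\beps(\bu(t'))\|_\mu^2+\frac12\|\tr(\beps(\bu(t')))\|_\lambda^2+\frac{1-\theta}2\int_0^{t'}k\|\dot\bu\|_\varrho^2\dd s\\
&\qquad\le3A(t)\exp(t+1-e(t)).
\end{aligned}
\end{equation}
\item[\rm(c)] The map $(\bg,\bh,\bS,\bff)\mapsto\bu$ is linear and continuous from the spaces in \eqref{data} into $\CC([0,T];\cV)\cap\CC^1([0,T];\cH)$.
\item[\rm(d)] $\theta\varrho\dot\bu+(1-\theta)k\ast\varrho\dot\bu\in\WW^{1,p}(0,T;[\HH^{-1}(\Omega)]^3)$ for all $p\in[1,2]$ with $p<\frac1{1-\alpha}$.
\item[\rm(e)] The stress \eqref{stress} belongs to $\CC([0,T];[\LL^2(\Omega)]^{3\times3})$, and $\bsig(0)=\bS$.
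\end{itemize}
\end{theorem}

\noindent\textit{Proof.} STEP 1: \textit{Construction of $\bu$ and the energy inequality.}
By the Riesz representation theorem and the symmetry of $\bkap_0$, there is a $\bz\in\cV$ with
\[
a(\bz,\bv)=\langle\Div\bkap_0,\bv\rangle=-\int_\Omega\bkap_0:\beps(\bv)\dd\bx\qquad\mbox{for all $\bv\in\cV$}.
\]
Taking $\bv=\bz$ and using $2\|\beps(\bz)\|_\mu^2\le a(\bz,\bz)$ gives $a(\bz,\bz)\le\frac12\|\bkap_0\|_{1/\mu}^2$. With $\bar\bff:=\bff/\varrho$, the source \eqref{source} can now be written as
\begin{equation}\label{split}
\langle\bb,\bv\rangle=(\bF,\bv)_\varrho+e\,a(\bz,\bv),\qquad \bF:=(1-\theta)k\bh+\theta\bar\bff+(1-\theta)k\ast\bar\bff\in\LL^1(0,T;\cH).
\end{equation}

Let $u_j$ be the function given by Lemma \ref{le:mode} for the data $\omega_j,g_j,h_j,z_j,F_j$, and let $E_j$ be its energy. Since $\int_0^tk\dd s\le1$,
\[
\int_0^t|F_j|\dd s\le(1-\theta)|h_j|+\int_0^t|\bar f_j|\dd s\le(1-\theta)|h_j|+\sqrt t\,\|\bar f_j\|_{\LL^2(0,t)}.
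\]
Inserting this in \eqref{modeest} bounds $\sqrt{E_j(t)}$ by a sum of four terms. The Cauchy--Schwarz inequality with the vector $(1,1,1,\sqrt t)$ then gives $E_j(t)\le(3+t)B_j(t)$, where
\[
B_j(t):=(\theta h_j^2+\omega_j^2g_j^2)+4\omega_j^2z_j^2+\frac{(1-\theta)^2}\theta h_j^2+\frac1\theta\int_0^t\bar f_j^2\dd s.
\]
By \eqref{pars}, the bound on $\bz$, and the inequality $2(\theta^2+(1-\theta)^2)\ge1$,
\[
\sum_jB_j(t)=\frac{\theta^2+(1-\theta)^2}\theta\|\bh\|_\varrho^2+a(\bg,\bg)+4a(\bz,\bz)+\frac1\theta\int_0^t\|\bff\|_{1/\varrho}^2\dd s\le2A(t).
\]
In particular, $\sum_j\max_{[0,T]}(\theta\dot u_j^2+\omega_j^2u_j^2)\le(3+T)\sum_jB_j(T)<\infty$. By orthogonality, the series
\[
\bu(t):=\sum_ju_j(t)\bphi_j
\]
therefore converges in $\CC([0,T];\cV)\cap\CC^1([0,T];\cH)$. Evaluating it and its derivative at $t=0$ gives (a). Moreover, $\cE(t)=\sum_jE_j(t)\le2(3+t)A(t)$, which is \eqref{energy}. The left-hand side of \eqref{energyOS} is at most $\frac12\cE(t')\le(3+t)A(t)$, and $3+t\le3\exp(t+1-e(t))$. This proves (b).

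\smallskip

STEP 2: \textit{Verification of the weak formulation.}
By (a), $\bu$ has the regularity required in Definition \ref{def}. Let $\bv$ be any test function in \eqref{weak}, so that $v_j\in\WW^{2,1}(0,T)$ and $v_j(T)=\dot v_j(T)=0$. We multiply the equation for $u_j$ by $v_j$ and integrate by parts. As $(k\ast\dot u_j)(0)=0$, the result is
\begin{align*}
&\int_0^T\big[\theta u_j\ddot v_j-(1-\theta)(k\ast\dot u_j)\dot v_j+\omega_j^2u_jv_j\big]\dd s\\
&\qquad\qquad=-\theta g_j\dot v_j(0)+\theta h_jv_j(0)+\int_0^T\big[F_jv_j+e\,\omega_j^2z_jv_j\big]\dd s.
\end{align*}
By the Cauchy--Schwarz inequality, the partial sums over $j$ of both integrands are bounded by a constant multiple of the integrable function $\|\ddot\bv\|_\varrho+\|\dot\bv\|_\varrho+a(\bv,\bv)^{1/2}+\|\bF\|_\varrho\|\bv\|_\varrho$. We may thus sum under the integral signs, and \eqref{pars} and \eqref{split} give \eqref{weak}.

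\smallskip

STEP 3: \textit{Uniqueness and continuous dependence.}
The difference $\bw$ of two weak solutions satisfies \eqref{weak} with zero right-hand side. Fix $j$ and put $y:=(\bw,\bphi_j)_\varrho\in\WW^{1,\infty}(0,T)$. For $t\in[0,T]$, the admissible test function $\bv(s):=\frac12(\max\{t-s,0\})^2\bphi_j$ yields
\[
\int_0^t\Big[\theta y(s)+(1-\theta)(t-s)(k\ast\dot y)(s)+\tfrac12\omega_j^2(t-s)^2y(s)\Big]\dd s=0.
\]
Differentiating in $t$, we find
\[
\theta y(t)+(1-\theta)\int_0^t(k\ast\dot y)(s)\dd s+\omega_j^2\int_0^t(t-s)y(s)\dd s=0\qquad\mbox{for all $t\in[0,T]$}.
\]
At $t=0$ this gives $y(0)=0$, so by \eqref{diff} the first integral equals $(k\ast y)(t)$. Hence $\theta y+K_{\omega_j}\ast y=0$, with the kernel defined in \eqref{Komega}, and $y=0$ by Lemma \ref{le:volt}. As $j$ was arbitrary, $\bw=\mathbf{0}$.

It follows that $\bu$ depends linearly on the data. By \eqref{coeff}, $A(T)$ is at most a constant times the sum of the squared norms of the data, so \eqref{energy} gives (c).

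\smallskip

STEP 4: \textit{The momentum and the stress.}
Taking $\bv=\psi\bw$ in \eqref{weak}, with $\psi\in\CC_0^\infty(0,T)$ and $\bw\in\cV$, shows that
\[
\partial_t\big(\theta\varrho\dot\bu+(1-\theta)k\ast\varrho\dot\bu\big)=\Div\bSig(\bu)+\bb
\]
as distributions with values in $[\HH^{-1}(\Omega)]^3$. The function being differentiated is continuous with values in $\cH$. On the right, $\Div\bSig(\bu)$ and $e\Div\bkap_0$ are continuous with values in $[\HH^{-1}(\Omega)]^3$, the terms $\bff$ and $k\ast\bff$ lie in $\LL^2(0,T;\cH)$, and $k\varrho\bh\in\LL^p(0,T;\cH)$ for $1\le p<\frac1{1-\alpha}$ by \eqref{kernel}. This proves (d).

Finally, $\bSig(\bu)\in\CC([0,T];[\LL^2(\Omega)]^{3\times3})$ by (a), and $k_\tau\in\LL^1(0,T)$. Every term on the right of \eqref{stress} therefore lies in the same space, and the convolution vanishes at $t=0$. Hence $\theta\bsig(0)=\bSig(\bg)+\bkap_0=\theta\bS$, which proves (e). \quad$\Box$

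\bigskip

The construction and the uniqueness argument use only that $a$ is symmetric, bounded and coercive on a space that is compactly and densely embedded in $\cH$. They therefore apply to anisotropic elastic tensors as well. It is essential, however, that $\tau$ and $\alpha$ are independent of $\bx$, as they are in \cite{OS}. A memory kernel that varies in space couples the modes and calls for other methods, such as those of \cite{BDES,GS}.

\end{document}
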